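\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bq}{\breve{q}}
\newcommand{\CoMod}{\mathrm{CoMod}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
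\DeclareMathOperator{\Rep}{Rep}
\newcommand{\res}{\mathrm{res}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\Ogen}{\cO^{\univ,\gen}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Parabolic restriction without the extremal projector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kalmykov and Safronov proved that, for generic weights, the universal category $\cO$ is equivalent to the category of Harish-Chandra bimodules for the torus, so that parabolic restriction is a monoidal functor. We give a short proof which is the same for enveloping algebras and for quantum groups. It inverts one Chevalley generator at a time, and it uses no extremal projector, central element or determinant formula. In the classical case the same localization produces the Zhelobenko operators together with their multiplicativity.
\end{abstract}
\maketitle

\section*{Introduction}

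\subsection*{Parabolic restriction}

Let $G$ be a split reductive group with maximal torus $H$. The monoidal categories $\HC(G)$ and $\HC(H)$ of Harish-Chandra bimodules act on the two sides of a universal version $\cO^{\univ}$ of category $\cO$. Tensoring with the universal Verma module and passing to singular vectors defines the lax monoidal \emph{parabolic restriction} functor $\res\colon\HC(G)\rightarrow\HC(H)$. All of this also makes sense for the quantum group when $q$ is not a root of unity.

The central result of Kalmykov and Safronov \cite{KS} describes what happens for generic weights. It supplies the monoidal functor from which they reconstruct the standard dynamical quantum groups and on which the dynamical Weyl group acts. It is \cite[Theorem 4.17, Corollary 4.18]{KS} in the classical case and appears in \cite[Section 4.2]{KS} in the quantum case. Our goal is to give an elementary proof of it (see Theorem \ref{thm:main} and Corollary \ref{cor:monoidal}).

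\begin{theorem}
In both the classical and the quantum case, the action on the universal Verma module defines an equivalence $\HC(H)^{\gen}\rightarrow\Ogen$. The functor
\[\res^{\gen}\colon\HC(G)\longrightarrow\HC(H)^{\gen}\]
is strongly monoidal and preserves colimits.
\end{theorem}

Let us explain the argument. Suppose a generic module $N$ is generated by singular vectors of degree $0$, and let $x\in N$ be a nonzero singular vector of degree $\mu$. Invert a Chevalley generator $f_i$ and twist $N[f_i^{-1}]/N$ by the reflection $s_i$. The formula for $[e_i,f_i^n]$ shows that the new module is again generated by singular vectors of degree $0$, and that $f_i^{-1}x$ is a nonzero singular vector in it of degree $s_i\mu$. So the whole Weyl group orbit of $\mu$ lies in the negative cone, which forces $\mu=0$. The theorem then follows by linear algebra.

Let us compare this with the earlier proofs that we know. The proof in \cite{KS} quotes the existence of the extremal projector \cite{AST,KhT}, together with the location of its poles. One obtains these from a product formula over a normal ordering of the positive roots, which is checked by computations in rank two (see \cite{Tol}), or by inverting the Shapovalov form (see \cite[Section 2]{KO} and \cite{HS}). In the second approach the poles are located by the determinant formulas of \cite{Sha,DCK}. For the ordinary category $\cO$, the textbook argument uses Harish-Chandra's description of central characters and the fact that the integral Weyl group is generated by reflections \cite[Sections 1.10, 3.4]{Hum}. The proof below needs only the defining relations, the triangular decomposition and an automorphism lifting each simple reflection. It does not use braid relations or root vectors for non-simple roots, so the quantum case requires no extra work.

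The construction $N\mapsto N[f_i^{-1}]/N$ is Arkhipov's twisting functor \cite{Ark,AL,AS}; its quantum version is studied in \cite{And,Ped}. The closest earlier work is \cite[Theorem 2.1]{CMW}, where Cheng, Mazorchuk and Wang show that twisting along a non-integral simple root is an equivalence between blocks of $\cO$. Their proof also finds the new highest weight vector inside the localization. Related equivalences were constructed by Kashiwara--Tanisaki \cite{KT} and Mathieu \cite{Mat}. The argument in \cite{CMW} starts from the structure theory of $\cO$. Our observation is that the two properties in Lemma \ref{lm:reflection} can be checked directly over the universal base, and that they suffice for the theorem.

\subsection*{Weyl symmetry}

The same map $x\mapsto f_i^{-1}x$ gives a short proof of a second result of Kalmykov and Safronov, \cite[Theorem 5.5]{KS} (see Theorem \ref{thm:weyl}). Denote by $\hat W$ the braid group.

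\begin{theorem}
In the classical case the Zhelobenko operators lift $\res^{\gen}$ to a monoidal functor $\HC(G)\rightarrow\HC(H)^{\gen,\hat W}$.
\end{theorem}

In \cite{KS} this is deduced from the multiplicativity theorem of Khoroshkin and Ogievetsky \cite{KO}, which is proved there by calculations with the extremal projector. We recognize Zhelobenko's series as the geometric series for $f_i^{-1}$ on a tensor product. A single identity then shows that it is well defined and multiplicative. For the braid relations we follow Zhelobenko's idea \cite{Zhe} (see \cite[Section 4]{KO}) of characterizing the composite operator by its leading term.

\subsection*{Tannaka reconstruction}

The two remaining theorems in the introduction of \cite{KS} concern bialgebroids in $\HC(H)$. They are independent of the above. For completeness we derive them in Section \ref{sect:tannaka} from the Eilenberg--Watts theorem, without duoidal categories. The method there is the standard one (compare \cite{Szl}). We do not treat Tannaka reconstruction over a general base or the quantum Zhelobenko operators.

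\section{Background}

In this section we fix notation, list the textbook facts that we use and recall the definitions of \cite{KS}.

\subsection{Enveloping algebras and quantum groups}

Let $G$ be a connected split reductive group over a field $k$ of characteristic zero. Denote by $\Lambda$ the character lattice of $H$, by $\alpha_i$ the simple roots, by $Q_+$ the monoid they generate and by $W$ the Weyl group. Its longest element $w_0$ satisfies $w_0Q_+=-Q_+$. We treat two cases at once.
\begin{itemize}
\item In the \defterm{classical case} $U=\mathrm{U}\g$ and $U^0=\mathrm{U}\h$. We put $q_i=K_i=1$, $[n]_i=n$ and $[h_i+n]=h_i+n$, where $h_i$ is the simple coroot.
\item In the \defterm{quantum case} $k=\mathbf{C}$, $q$ is not a root of unity and $U=\mathrm{U}_q(\g)$. Its Cartan part $U^0=k[\Lambda]$ has the basis $K_\nu$, and the relations use a $W$-invariant form $(-,-)$ on $\Lambda$. We put $q_i=q^{(\alpha_i,\alpha_i)/2}$, $K_i=K_{\alpha_i}$ and
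\[[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad [h_i+n]=\frac{K_iq_i^n-K_i^{-1}q_i^{-n}}{q_i-q_i^{-1}}.\]
\end{itemize}
The Chevalley generators $e_i$ and $f_i$ generate subalgebras $U^+$ and $U^-$. The coproduct of $e_i$ is $e_i\otimes 1+K_i\otimes e_i$. The algebra $U$ is $\Lambda$-graded, and $du=u\sigma_\mu(d)$ for $d\in U^0$ and $u$ of degree $\mu$. Here $\sigma_\mu$ is the shift automorphism of $U^0$, given by $h\mapsto h+\mu(h)$ or by $K_\nu\mapsto q^{(\mu,\nu)}K_\nu$.

Besides the defining relations we use the following facts (for the quantum case see \cite[1.3, 4.21, 8.14]{Jan}).
\begin{enumerate}
\item[(U1)] Multiplication $U^-\otimes U^0\otimes U^+\rightarrow U$ is bijective, and $\dim U^+_\beta=\dim U^-_{-\beta}<\infty$ for $\beta\in Q_+$.
\item[(U2)] For $n\geq 1$ we have $e_if_i^n=f_i^ne_i+f_i^{n-1}c_n$, where $c_n=[n]_i[h_i-n+1]$.
\item[(U3)] There is an algebra automorphism $\tau_i$ of $U$ which sends degree $\mu$ to degree $s_i\mu$ and acts by $s_i$ on $U^0$. It satisfies $\tau_i(e_i)\in U^0f_i$, and for $j\neq i$ the element $\tau_i(e_j)$ is a linear combination of monomials $e_i^ae_je_i^b$.
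\end{enumerate}
In the classical case $\tau_i$ is the adjoint action of $T_i^{-1}$, where $T_i=\exp(f_i)\exp(-e_i)\exp(f_i)\in G$. In the quantum case it is Lusztig's automorphism.

\begin{defn}
A weight $\lambda\colon U^0\rightarrow\bar k$ is \defterm{generic} if for every root $\alpha$ we have $\langle\lambda,\alpha^\vee\rangle\notin\Z$ in the classical case, and $\lambda(K_\alpha)\notin\pm q^{\Z(\alpha,\alpha)/2}$ in the quantum case. We put $R=\Sigma^{-1}U^0$, where $\Sigma$ is the set of elements which vanish at no generic weight.
\end{defn}

We will use only that the multiplicative set $\Sigma$ is stable under $W$ and the shifts, and contains all $[h_i+n]$. In particular, $c_n$ is invertible in $R$ for every integer $n\neq 0$.

\subsection{Universal category \texorpdfstring{$\cO$}{O}}

We omit the subscript $q$ from the names of the quantum categories. The category $\HC(H)$ consists of $\Lambda$-graded $U^0$-modules. They become bimodules by the rule $dy=y\sigma_\mu(d)$ for $y$ of degree $\mu$, and the monoidal structure is the tensor product of bimodules.

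\begin{defn}
The \defterm{universal category $\cO$} is the category $\cO^{\univ}$ of $\Lambda$-graded $U$-modules in which each vector is killed by $U^+_\beta$ for all but finitely many $\beta$. The full subcategories $\HC(H)^{\gen}\subset\HC(H)$ and $\Ogen\subset\cO^{\univ}$ consist of the objects on which $\Sigma$ acts bijectively.
\end{defn}

On a graded $U$-module the right $U^0$-action commutes with $U$. Since $\Sigma$ is stable under shifts, it acts bijectively on the left if, and only if, it does so on the right.

A vector is \defterm{singular} if it is killed by all $e_i$. We denote by $N^\n$ the space of singular vectors in $N$. For $N\in\Ogen$ it is a graded $R$-module. Applying to a nonzero vector a longest monomial in the $e_i$ which does not kill it, we see that
\begin{equation}
\text{every nonzero $U^+$-submodule of $N\in\cO^{\univ}$ contains a nonzero singular vector.}
\label{eq:socle}
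\end{equation}

The generic \defterm{universal Verma module} is $M=U\otimes_{U^0U^+}R$, with generator $v=1\otimes 1$. The functor
\[\act\colon\HC(H)^{\gen}\longrightarrow\Ogen,\qquad \act(Y)=M\otimes_RY\cong U^-\otimes Y\]
is left adjoint to $(-)^\n$. The unit is $y\mapsto v\otimes y$. The counit $\epsilon\colon M\otimes_RN^\n\rightarrow N$ is $uv\otimes x\mapsto ux$.

Let $\cL\subset U$ be the locally finite part for the adjoint action, so that $\cL=U$ in the classical case. An object $X\in\HC(G)$ is an $\cL$-module in the category $\Rep(G)$ of integrable representations, and it is canonically an $\cL$-bimodule. It acts on $N\in\Ogen$ by $X\otimes_\cL N$. This is the cokernel of the $U$-linear map $X\otimes\cL\otimes N\rightarrow X\otimes N$ given by the difference of the two actions.

\begin{defn}
The generic \defterm{parabolic restriction} is the functor $\res^{\gen}(X)=(X\otimes_\cL M)^\n$. Its lax monoidal structure consists of the unit $R\rightarrow M^\n$ and the product
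\[\xi\cdot\eta=(\id_X\otimes\epsilon)(\xi\otimes\eta)\in X\otimes_\cL X'\otimes_\cL M,\]
which is defined for all $\xi\in X\otimes_\cL M$ and $\eta\in\res^{\gen}(X')$.
\end{defn}

In \cite{KS} one first takes singular vectors and then inverts $\Sigma$. The result is the same because localization is exact.

\section{Reflection of singular vectors}

In this section we show that a generic Verma module has no singular vectors below its top degree. We fix $i$ and write $e,f,h,\alpha,s,\tau$ for $e_i,f_i,h_i,\alpha_i,s_i,\tau_i$.

\subsection{Inverting a Chevalley generator}

We begin with a well-known fact.

\begin{lm}
The powers of $f$ form a left and right denominator set in $U$.
\end{lm}
\begin{proof}
Consider the commuting operators $D_z(u)=fu-zuf$ for $z\in k^\times$. The elements killed by some product of these operators form a subspace. It is a subalgebra, by induction on the number of factors, since
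\[D_{zz'}(uu')=D_z(u)u'+zuD_{z'}(u').\]
It contains $f$ and $U^0$. It contains every $e_j$, since $D_1(e_j)\in U^0$. It contains $f_j$ for $j\neq i$, since the Serre relation reads $\prod_{t=0}^{m}D_{q_i^{m-2t}}(f_j)=0$ with $m=-\langle\alpha_j,\alpha^\vee\rangle$. So every $u\in U$ satisfies a relation $\sum_{t=0}^na_tf^{n-t}uf^t=0$ with $a_0a_n\neq 0$. Hence $f^nu\in Uf$ and $uf^n\in fU$. Moreover, $uf=0$ implies $f^nu=0$, and $fu=0$ implies $uf^n=0$. Iterating these statements gives the claim.
\end{proof}

So we have a localization $U_f=\bigcup_nUf^{-n}=\bigcup_nf^{-n}U$. For a $U$-module $N$ put $N_f=U_f\otimes_UN$. The kernel of $N\rightarrow N_f$ consists of the vectors killed by a power of $f$.

Multiplying (U2) by $f^{-n}$ on both sides shows that it also holds for negative exponents. Therefore, for a singular vector $x\in N$ and $n\geq 0$ we have
\begin{align}
e^nf^nx&=c_1\cdots c_n\,x&&\text{in }N,\label{eq:positive}\\
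e^nf^{-1}x&=f^{-n-1}c_{-1}\cdots c_{-n}\,x&&\text{in }N_f.\label{eq:negative}
\end{align}

\subsection{Twisting}

\begin{defn}
The \defterm{twist} $\cT N$ of $N\in\Ogen$ is the cokernel of $N\rightarrow N_f$, where $u\in U$ acts by $\tau(u)$ and the component of degree $\mu$ is placed in degree $s(\mu-\alpha)$. We denote by $\kappa\colon N\rightarrow\cT N$ the linear map $x\mapsto f^{-1}x$.
\end{defn}

The twist is a graded $U$-module, and $\kappa$ sends degree $\mu$ to degree $s\mu$. The right $R$-action on $N$ passes to the cokernel, and $\tau(\Sigma)=\Sigma$. So $\Sigma$ acts bijectively on $\cT N$.

We call $N\in\Ogen$ a \defterm{highest weight object} if it is generated over $U$ by the space $N^\n_0$ of its singular vectors of degree $0$. By (U1) all degrees of such an object lie in $-Q_+$.

\begin{lm}
Let $N\in\Ogen$.
\begin{enumerate}
\item The map $\kappa$ restricts to an injection $N^\n\rightarrow(\cT N)^\n$.
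\item If $N$ is a highest weight object, then so is $\cT N$, and it is generated by $\kappa(N^\n_0)$.
\end{enumerate}
\label{lm:reflection}
\end{lm}
\begin{proof}
(1) Let $x\in N^\n$. The vector $\tau(e)f^{-1}x$ lies in $U^0x$, so it vanishes in the cokernel. For $j\neq i$ the generator $e_j$ commutes with $f$, so by \eqref{eq:negative} it kills every $e^bf^{-1}x$. Hence $\tau(e_j)f^{-1}x=0$ by (U3), and $\kappa(x)$ is singular.

Suppose $\kappa(x)=0$. Then $f^{-1}x$ comes from $N$, so it is killed by some $e^n$. By \eqref{eq:negative} the singular vector $x'=c_{-1}\cdots c_{-n}x$ vanishes in $N_f$, so $f^mx'=0$ in $N$ for some $m$. By \eqref{eq:positive} we get $c_1\cdots c_mx'=0$. All the factors $c_t$ are invertible in $R$, so $x=0$.

(2) Put $Y=N^\n_0$. Since $N=UY$, we have $N_f=\sum_{n\geq 0}Uf^{-n-1}Y$. Since $Y$ is an $R$-module, \eqref{eq:negative} gives $f^{-n-1}Y=e^nf^{-1}Y$. So $\cT N$ is generated by $\kappa(Y)$, which consists of singular vectors of degree $0$. In particular, the degrees of $\cT N$ lie in $-Q_+$, so it belongs to $\Ogen$.
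\end{proof}

\begin{prop}
All singular vectors of a highest weight object have degree $0$.
\label{prop:singular}
\end{prop}
\begin{proof}
Consider the set of degrees of nonzero homogeneous singular vectors in all highest weight objects. It is contained in $-Q_+$. By Lemma \ref{lm:reflection} it is stable under every simple reflection, hence under $w_0$. So it is contained in $(-Q_+)\cap Q_+=\{0\}$.
\end{proof}

\section{Parabolic restriction}

In this section we deduce the main theorem. The method is the usual comparison of a Verma module with a dual Verma module (see e.g. \cite[Section 2]{Soe} for these modules over a base ring).

\subsection{The equivalence}

For a vector space $Y$ put
\[C(Y)=\bigoplus_{\beta\in Q_+}\Hom_k(U^+_\beta,Y),\]
with the $U^+$-action $(a\phi)(b)=\phi(ba)$. For $N\in\cO^{\univ}$ a linear map $p\colon N\rightarrow Y$ induces a $U^+$-linear map
\[\hat p\colon N\longrightarrow C(Y),\qquad \hat p(x)(b)=p(bx).\]
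If $p$ is injective on $N^\n$, then $\hat p$ is injective, by \eqref{eq:socle} applied to its kernel. For an $R$-module $Y$ denote by $\pi\colon\act(Y)=U^-\otimes Y\rightarrow Y$ the projection onto the summand $1\otimes Y$.

\begin{prop}
For every $Y\in\HC(H)^{\gen}$ the unit $Y\rightarrow\act(Y)^\n$ and the map $\hat\pi\colon\act(Y)\rightarrow C(Y)$ are bijective.
\label{prop:cofree}
\end{prop}
\begin{proof}
Neither claim involves the grading of $Y$, so we may place $Y$ in degree $0$. Then $\act(Y)$ is a highest weight object whose component of degree $0$ is $Y$. So the first claim is Proposition \ref{prop:singular}. It follows that $\hat\pi$ is injective.

The map $\hat\pi$ is the direct sum of maps $U^-_{-\beta}\otimes Y\rightarrow\Hom_k(U^+_\beta,Y)$. By (U1), after a choice of bases each of them is given by a square matrix $S_\beta$ over $U^0$ which does not depend on $Y$. Injectivity for $Y=R/\mathfrak{m}$ shows that $\det S_\beta$ lies in no maximal ideal $\mathfrak{m}\subset R$. So $S_\beta$ is invertible over $R$, and $\hat\pi$ is bijective for every $Y$.
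\end{proof}

\begin{thm}
The functor $\act\colon\HC(H)^{\gen}\rightarrow\Ogen$ is an equivalence with inverse $(-)^\n$.
\label{thm:main}
\end{thm}
\begin{proof}
By Proposition \ref{prop:cofree} the unit is an isomorphism. Let $N\in\Ogen$ and $Y=N^\n$. The counit $\epsilon\colon\act(Y)\rightarrow N$ is injective on $\act(Y)^\n=Y$, so it is injective by \eqref{eq:socle}. Hence there is a linear map $p\colon N\rightarrow Y$ with $p\circ\epsilon=\pi$. It is the identity on $N^\n$, so $\hat p$ is injective. The composite $\hat p\circ\epsilon=\hat\pi$ is bijective by Proposition \ref{prop:cofree}. Therefore $\epsilon$ is bijective.
\end{proof}

\begin{cor}
The functor $\res^{\gen}\colon\HC(G)\rightarrow\HC(H)^{\gen}$ is strongly monoidal and preserves colimits.
\label{cor:monoidal}
\end{cor}
\begin{proof}
It is the composite of the colimit-preserving functor $(-)\otimes_\cL M$ and the equivalence $(-)^\n$. The unit $R\rightarrow M^\n$ is an isomorphism. The composite
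\[M\otimes_R\res^{\gen}(X)\otimes_R\res^{\gen}(X')\xrightarrow{\epsilon\otimes\id}X\otimes_\cL M\otimes_R\res^{\gen}(X')\xrightarrow{\id\otimes\epsilon}X\otimes_\cL X'\otimes_\cL M\]
is an isomorphism which sends $v\otimes\xi\otimes\eta$ to $\xi\cdot\eta$. Passing to singular vectors, we see that the product $\res^{\gen}(X)\otimes_R\res^{\gen}(X')\rightarrow\res^{\gen}(X\otimes_\cL X')$ is an isomorphism.
\end{proof}

This completes the proof of the main theorem in both cases.

\begin{remark}
Theorem \ref{thm:main} gives $N=N^\n\oplus\sum_if_iN$ for every $N\in\Ogen$. The projection onto the first summand is the action of the extremal projector, which we thus recover as a consequence.
\end{remark}

\subsection{Free bimodules}

To obtain a dynamical twist from Corollary \ref{cor:monoidal} one needs to know that $\res^{\gen}$ sends the free bimodule $V\otimes\cL$ to a free bimodule. In \cite[Theorem 4.20]{KS} this is quoted from Etingof and Varchenko \cite{EV}. It also follows from the above.

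\begin{prop}
For $V\in\Rep(G)$ the map $\id\otimes\pi\colon(V\otimes M)^\n\rightarrow V\otimes R$ is bijective.
\end{prop}
\begin{proof}
Use $\id\otimes\hat\pi$ to identify $V\otimes M$ with $C(V\otimes R)$. Then $\id\otimes\pi$ becomes $\phi\mapsto\phi(1)$. An element $\phi$ is killed by the diagonal action of $e_i$ if, and only if,
\begin{equation}
\phi(be_i)=-K_i^{-1}e_i\,\phi(b)\qquad\text{for all }b\in U^+,
\label{eq:recursion}
\end{equation}
where $K_i^{-1}e_i$ acts on $V$. The antipode $S$ sends $e_i$ to $-K_i^{-1}e_i$. So $\phi$ is singular if, and only if, $\phi(b)=S(b)\phi(1)$ for all $b$. Since $V$ is locally finite, this formula defines an element of $C(V\otimes R)$ for every value of $\phi(1)$.
\end{proof}

\section{Zhelobenko operators}

In this section we work in the classical case and identify the Zhelobenko operators with the maps $\kappa$.

\subsection{Statement}

The dot action of $W$ on $R$ is determined by $s_i\cdot d=s_i(d)-\alpha_i(d)$ for $d\in\h$. An object of $\HC(H)^{\gen,\hat W}$ is an object $Y\in\HC(H)^{\gen}$ with linear bijections $\bq_i\colon Y\rightarrow Y$ which satisfy the braid relations and
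\begin{equation}
\bq_i(ryr')=(s_i\cdot r)\,\bq_i(y)\,(s_i\cdot r'),\qquad r,r'\in R.
\label{eq:semilinear}
\end{equation}
The operators act diagonally on tensor products and by the dot action on the unit $R$.

The elements $T_i\in G$ satisfy the braid relations \cite{Tits}, so they define elements $T_w$ for $w\in W$. They act compatibly on $U$ and on every $X\in\HC(G)$, and we have $T_i(e_i)=-f_i$ and $T_i(f_i)=-e_i$. Put $g_n=h_i(h_i-1)\cdots(h_i-n+1)$. The space $X\otimes_UM$ is spanned by the elements $x\otimes vr$ with $x\in X$ and $r\in R$.

\begin{thm}
For $X\in\HC(G)$ the \defterm{Zhelobenko operators}
\[\bq_i(x\otimes vr)=\sum_{n\geq 0}\frac{(-1)^n}{n!}(\ad e_i)^n(T_ix)\otimes f_i^nv\,g_n^{-1}(s_i\cdot r)\]
are well defined on $X\otimes_UM$ and preserve $\res^{\gen}(X)$. They lift $\res^{\gen}$ to a monoidal functor $\HC(G)\rightarrow\HC(H)^{\gen,\hat W}$.
\label{thm:weyl}
\end{thm}

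The theorem is the combination of Propositions \ref{prop:multiplicative} and \ref{prop:braid} below.

\subsection{Multiplicativity}

We again drop the index $i$. For $d\in\h$ we have $\tau(d)f^{-1}=f^{-1}(s\cdot d)$, so $\kappa(rx)=(s\cdot r)\kappa(x)$ for all $r\in R$. Consider the morphism $M\rightarrow\cT M$ which sends $v$ to $\kappa(v)$. By Lemma \ref{lm:reflection} it is surjective, and it is injective on $M^\n=Rv$. By \eqref{eq:socle} it is an isomorphism. Its inverse gives a map $\psi\colon M_f\rightarrow M$ which sends degree $\mu$ to degree $s(\mu-\alpha)$ and satisfies
\[\psi(um)=T(u)\psi(m),\qquad\psi(M)=0,\qquad\psi(f^{-1}rv)=(s\cdot r)v.\]

Let $X\in\HC(G)$ and let $N$ be a $U_f$-module. On $X\otimes N$ and on $X\otimes U\otimes N$ the element $f$ acts as the sum of two commuting operators, one locally nilpotent and one invertible. So it acts bijectively on both, and hence on the cokernel $X\otimes_UN$, with the inverse
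\begin{equation}
f^{-1}(x\otimes m)=\sum_{n\geq 0}(-\ad f)^n(x)\otimes f^{-n-1}m.
\label{eq:geometric}
\end{equation}
This is the familiar reason why twisting commutes with tensor products (see \cite{AS}). We define
\[\Psi_X=T\otimes\psi\colon X\otimes_UM_f\longrightarrow X\otimes_UM,\qquad Z(\xi)=\Psi_X(f^{-1}\xi)\quad\text{for }\xi\in X\otimes_UM.\]
The map $\Psi_X$ is natural in $X$, kills the image of $X\otimes_UM$ and satisfies $\Psi_X(u\zeta)=T(u)\Psi_X(\zeta)$. So $Z$ is the composite of $\kappa$ and a morphism of graded $U$-modules $\cT(X\otimes_UM)\rightarrow X\otimes_UM$. By Lemma \ref{lm:reflection} it preserves singular vectors. It sends degree $\mu$ to degree $s\mu$ and satisfies $Z(r\xi)=(s\cdot r)Z(\xi)$, and these two properties imply \eqref{eq:semilinear}.

\begin{prop}
The operator $Z$ is given by the formula for $\bq$ in Theorem \ref{thm:weyl}. It satisfies $Z(\xi\cdot\eta)=Z(\xi)\cdot Z(\eta)$, acts by the dot action on $\res^{\gen}(U)=R$, and is bijective on $\res^{\gen}(X)$.
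\label{prop:multiplicative}
\end{prop}
\begin{proof}
Let $\eta\in\res^{\gen}(X')$. Since $s\cdot h=-h-2$, we have $c_{-1}\cdots c_{-n}=n!\,(s\cdot g_n)$. So \eqref{eq:negative} gives
\[f^{-n-1}\eta=\frac{1}{n!}e^nf^{-1}(s\cdot g_n)^{-1}\eta,\qquad\text{and hence}\qquad\Psi_{X'}(f^{-n-1}\eta)=\frac{(-1)^n}{n!}f^ng_n^{-1}Z(\eta).\]
Take $N=X'\otimes_UM_f$ and $m=\eta$ in \eqref{eq:geometric}, and apply $\Psi_{X\otimes_UX'}=T\otimes\Psi_{X'}$. We obtain
\begin{equation}
Z(x\otimes\eta)=\sum_{n\geq 0}\frac{(-1)^n}{n!}(\ad e)^n(Tx)\otimes f^ng_n^{-1}Z(\eta).
\label{eq:zhelobenko}
\end{equation}
For $X'=U$ and $\eta=rv$ we have $Z(\eta)=(s\cdot r)v$, and \eqref{eq:zhelobenko} is the formula for $\bq$. For general $X'$, the identity \eqref{eq:zhelobenko} with $r\eta$ in place of $\eta$ says that $Z(\xi\cdot\eta)=Z(\xi)\cdot Z(\eta)$ for $\xi=x\otimes vr$. So this holds for all $\xi$.

Thus $Z$ is a monoidal natural transformation from $\res^{\gen}$ to its twist by the dot action of $s$. By Corollary \ref{cor:monoidal} both functors are strongly monoidal and preserve colimits. A monoidal natural transformation between strongly monoidal functors is invertible on dualizable objects, in particular on $V\otimes U$ for finite-dimensional $V$. Every $X$ is the cokernel of a map between direct sums of such objects, so $Z$ is invertible on $\res^{\gen}(X)$.
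\end{proof}

\subsection{Braid relations}

For $w\in W$ let $\Phi_w$ be the set of positive roots $\gamma$ with $w^{-1}\gamma<0$. Let $\n_w\subset\g$ be the Lie subalgebra spanned by their root spaces. If $w=s_iw'$ is longer than $w'$, then $\Phi_w=\{\alpha_i\}\sqcup s_i\Phi_{w'}$ and $\n_w=ke_i\oplus T_i\n_{w'}$.

\begin{prop}
The operators $\bq_i$ on $X\otimes_UM$ satisfy the braid relations.
\label{prop:braid}
\end{prop}
\begin{proof}
Every $y\in X$ lies in a finite-dimensional subrepresentation $V$, which gives a morphism $V\otimes U\rightarrow X$. By naturality and \eqref{eq:semilinear} it is enough to check the relations on $y\otimes v\in V\otimes M$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$ put $\xi=\bq_{i_1}\cdots\bq_{i_l}(y\otimes v)$. We claim that
\begin{enumerate}
\item[(a)] $\n_w\xi=0$;
\item[(b)] $\xi-T_wy\otimes v\in\sum_\gamma V\otimes M_{-\gamma}$, where $\gamma$ runs over the nonempty sums of roots from $\Phi_w$, with repetitions allowed.
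\end{enumerate}
We use induction on $l$, the case $l=0$ being trivial. Write $w=sw'$ and $\xi=\Psi(f^{-1}\xi')$, where we drop the index $i_1$.

We have $e\xi=-\Psi(\xi')=0$. Since $\alpha$ is simple, $T\n_{w'}$ is an ideal of $\n_w$, so $\n_{w'}$ is stable under $\ad f$. The identity $af^{-1}=\sum_nf^{-n-1}(\ad f)^n(a)$ then shows that $\n_{w'}$ kills $f^{-1}\xi'$. So $T\n_{w'}$ kills $\xi$, which proves (a).

By \eqref{eq:geometric} we have $\bq(y'\otimes m)=\sum_ne^nTy'\otimes\psi(f^{-n-1}m)$. If $m$ has degree $-\gamma$, then $\psi(f^{-n-1}m)$ has degree $-s\gamma-n\alpha$. Together with $\psi(f^{-1}v)=v$ this proves (b).

Now let $w$ be the longest element of $\langle s_i,s_j\rangle$, and let $\phi$ be the difference of the vectors $\xi$ for its two reduced expressions. Regard $\phi$ as an element of $C(V\otimes R)$. By (b) it vanishes on $1$ and on every monomial which involves a generator other than $e_i$ and $e_j$. By (a) it satisfies \eqref{eq:recursion} for $i$ and $j$, so it also vanishes on the monomials in $e_i$ and $e_j$. Hence $\phi=0$.
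\end{proof}

\section{Tannaka reconstruction over a torus}
\label{sect:tannaka}

In this section we reprove the results of \cite[Section 2.6]{KS} for $\HC(H)$. We write $A=U^0$. The same arguments apply to $\HC(H)^{\gen}$ with $A=R$.

Let $P_\nu=Az^\nu$ be the free $A$-module on a generator of degree $\nu$, so that $P_\mu\otimes_AP_\nu\cong P_{\mu+\nu}$. The sum $\mathrm{D}=\bigoplus_\nu P_\nu$ is an algebra with the relations $az^\nu=z^\nu\sigma_\nu(a)$. In the classical case it is the algebra of differential operators on $H$.

By a \defterm{kernel} we mean a bigraded vector space $B=\bigoplus_{\mu,\nu\in\Lambda}B_{\mu\nu}$ with two commuting $A$-actions $s$ and $t$ on each component. For instance, $\mathrm{D}$ is a kernel, with $P_\nu$ in bidegree $(\nu,\nu)$ and both actions given by left multiplication. For $Y\in\HC(H)$ put
\[(B\times_AY)_\mu=\bigoplus_\nu B_{\mu\nu}\otimes_AY_\nu,\]
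where the tensor product is formed using $t$, and $A$ acts on the result through $s$. The Takeuchi product $B\times_AB'$ of two kernels is defined in the same way, using the first grading and the action $s$ on $B'$.

\begin{defn}
A \defterm{Harish-Chandra bialgebroid} is a bigraded algebra $B$ with algebra maps $s,t\colon A\rightarrow B_{00}$ such that
\begin{equation}
s(a)b=b\,s(\sigma_\mu a),\qquad t(a)b=b\,t(\sigma_\nu a)\qquad\text{for }b\in B_{\mu\nu},
\label{eq:moment}
\end{equation}
together with a coassociative coproduct $B\rightarrow B\times_AB$ and a counit $B\rightarrow\mathrm{D}$ for it, both of which are maps of kernels and of algebras. Here $B$ is a kernel via left multiplication, and $B\times_AB$ has the factorwise product.
\end{defn}

\begin{thm}
The assignment $B\mapsto\bot=B\times_A(-)$ identifies Harish-Chandra bialgebroids with colimit-preserving lax monoidal comonads on $\HC(H)$.
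\label{thm:comonad}
\end{thm}
\begin{proof}
The category $\HC(H)$ is a product of copies of the category of $A$-modules, with generators $P_\nu$. By the Eilenberg--Watts theorem, restriction to the full subcategory of the $P_\nu$ identifies functors which preserve colimits in each of their variables with multilinear functors on that subcategory. So $B\mapsto B\times_A(-)$ is an equivalence from kernels to colimit-preserving endofunctors, with inverse $B_{\mu\nu}=\bot(P_\nu)_\mu$. It takes $\times_A$ to composition and $\mathrm{D}$ to the identity. Hence comonad structures on $\bot$ correspond to coassociative counital coproducts on $B$.

By the same statement in two variables, the natural transformations $\bot(Y)\otimes_A\bot(Y')\rightarrow\bot(Y\otimes_AY')$ are exactly the maps
\begin{equation}
(b\otimes y)\otimes(b'\otimes y')\mapsto bb'\otimes(y\otimes y'),
\label{eq:lax}
\end{equation}
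where $bb'$ is a bigraded bilinear product which for $b\in B_{\mu\nu}$ satisfies
\[s(a)(bb')=(s(a)b)b'=b(s(\sigma_\mu a)b'),\qquad t(a)(bb')=(t(a)b)b'=b(t(\sigma_\nu a)b').\]
A morphism $A\rightarrow\bot(A)$ is an element $1\in B_{00}$. By \eqref{eq:lax} the axioms of a lax monoidal functor say that the product is associative with unit $1$. The displayed identities then say that $s$ and $t$ are left multiplications by algebra maps $A\rightarrow B_{00}$ which satisfy \eqref{eq:moment}.

Finally, \eqref{eq:lax} shows that the lax monoidal functors $\bot\circ\bot$ and $\id$ correspond to the algebras $B\times_AB$ and $\mathrm{D}$. It also shows that a natural transformation is monoidal if, and only if, the corresponding map of kernels is an algebra map. Applying this to the coproduct and the counit finishes the proof.
\end{proof}

A \defterm{$B$-comodule} is a coalgebra over the comonad $B\times_A(-)$.

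\begin{cor}
Let $\cC$ be a locally presentable monoidal category and $F\colon\cC\rightarrow\HC(H)$ a monoidal functor with a colimit-preserving right adjoint $F^{\mathrm{R}}$. Then $FF^{\mathrm{R}}\cong B\times_A(-)$ for a Harish-Chandra bialgebroid $B$, and $F$ lifts to a monoidal functor $\cC\rightarrow\CoMod_B(\HC(H))$. The lift is an equivalence if $F$ is conservative and preserves equalizers.
\end{cor}
\begin{proof}
The right adjoint of a strongly monoidal functor is lax monoidal, and the unit and counit of the adjunction are monoidal transformations. So Theorem \ref{thm:comonad} applies to $FF^{\mathrm{R}}$. The coactions $F\rightarrow FF^{\mathrm{R}}F$ form a monoidal transformation, so they define a monoidal lift. The last claim is Beck's theorem \cite[Section VI.7]{Mac}: if a conservative left adjoint preserves equalizers and its source has equalizers, then it is comonadic.
\end{proof}

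\begin{thebibliography}{CMW}

\bibitem[And]{And} H. H. Andersen, \emph{Twisted Verma modules and their quantized analogues}, Combinatorial and geometric representation theory (Seoul, 2001), Contemp. Math. 325, 2003.

\bibitem[AL]{AL} H. H. Andersen and N. Lauritzen, \emph{Twisted Verma modules}, arXiv:math/0105012.

\bibitem[AS]{AS} H. H. Andersen and C. Stroppel, \emph{Twisting functors on $\cO$}, Represent. Theory 7 (2003).

\bibitem[Ark]{Ark} S. Arkhipov, \emph{Algebraic construction of contragradient quasi-Verma modules in positive characteristic}, Adv. Stud. Pure Math. 40, 2004.

\bibitem[AST]{AST} R. M. Asherova, Yu. F. Smirnov and V. N. Tolstoy, \emph{Projection operators for simple Lie groups}, Theoret. and Math. Phys. 8 (1971), 813--825.

\bibitem[CMW]{CMW} S.-J. Cheng, V. Mazorchuk and W. Wang, \emph{Equivalence of blocks for the general linear Lie superalgebra}, arXiv:1301.1204.

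\bibitem[DCK]{DCK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. 92, 1990.

\bibitem[EV]{EV} P. Etingof and A. Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. 205 (1999).

\bibitem[HS]{HS} J. T. Hartwig and S. Shrivastava, \emph{Extremal projectors and the Virasoro algebra}, arXiv:2611.23687.

\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, 2008.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, 1996.

\bibitem[KS]{KS} A. Kalmykov and P. Safronov, \emph{A categorical approach to dynamical quantum groups}, arXiv:2008.09081.

\bibitem[KT]{KT} M. Kashiwara and T. Tanisaki, \emph{Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebras. III. Positive rational case}, Asian J. Math. 2 (1998).

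\bibitem[KO]{KO} S. Khoroshkin and O. Ogievetsky, \emph{Mickelsson algebras and Zhelobenko operators}, J. Algebra 319 (2008), arXiv:math/0606259.

\bibitem[KhT]{KhT} S. M. Khoroshkin and V. N. Tolstoy, \emph{Extremal projector and universal $R$-matrix for quantized contragredient Lie (super)algebras}, Quantum groups and related topics (Wroc\l aw, 1991), 23--32.

\bibitem[Mac]{Mac} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem[Mat]{Mat} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000).

\bibitem[Ped]{Ped} D. H. Pedersen, \emph{Twisting functors for quantum group modules}, arXiv:1504.07039.

\bibitem[Sha]{Sha} N. N. Shapovalov, \emph{On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. 6 (1972).

\bibitem[Soe]{Soe} W. Soergel, \emph{Andersen filtration and hard Lefschetz}, arXiv:math/0604590.

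\bibitem[Szl]{Szl} K. Szlach\'anyi, \emph{The monoidal Eilenberg--Moore construction and bialgebroids}, J. Pure Appl. Algebra 182 (2003).

\bibitem[Tits]{Tits} J. Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra 4 (1966).

\bibitem[Tol]{Tol} V. N. Tolstoy, \emph{Projection operator method for quantum groups}, arXiv:math/0104045.

\bibitem[Zhe]{Zhe} D. P. Zhelobenko, \emph{Extremal cocycles of Weyl groups}, Funct. Anal. Appl. 21 (1987).

\end{thebibliography}

\end{document}
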